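\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[letterpaper]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W_{[0,1]}}
\newcommand{\WW}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Automatic Continuity of Polynomials on Graphon Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
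Diao, Guillot, Khare and Rajaratnam proved that an $L^1$-continuous graphon
parameter whose $(N+1)$st G\^ateaux derivatives vanish is a linear combination
of homomorphism densities of multigraphs with at most $N$ edges. We determine
how much of the continuity hypothesis is needed. For every $N$ it can be
replaced by boundedness on one small $L^\infty$ ball, or by Baire
measurability. For $N\le 3$ a lower bound is enough, and for $N\le 1$ no
hypothesis is needed. Both thresholds are sharp: there is a space of dimension
$2^{\mathfrak c}$ of smooth quadratic graphon parameters that vanish on all
step graphons. The positive results require only invariance under
measure-preserving bijections. They rest on a multilinear analogue of the
uniqueness of invariant means, which classifies the bounded invariant
multilinear functionals on kernels of any arity. As applications, we remove
the bound on the degree for measurable parameters and obtain Taylor expansions
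in homomorphism densities without assuming $L^1$-continuity.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}

Graphons arose in \cite{LS} as the limits of dense graph sequences, and they
allow many questions about large graphs to be treated by analysis (see
\cite{BCLSV} and the monograph \cite{Lovasz}). A differential calculus for
functions of graphons was developed by Diao, Guillot, Khare and Rajaratnam
\cite{DGKR}, who identified the homomorphism densities as its monomials. Their
main theorem combines two algebraic hypotheses with a topological one. Here we
determine to what extent the topological hypothesis can be removed.

We begin with notation. Let $\WW$ be the space of bounded symmetric measurable
functions $[0,1]^2\to\R$, identified when they agree almost everywhere. The
\emph{graphons} are the elements with values in $[0,1]$, and they form the
convex set $\W$. A \emph{step graphon} is one that is constant on the products
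of parts of some finite measurable partition of $[0,1]$. Let $\HH_{\le N}$ be
the set of isomorphism classes of loopless multigraphs with at most $N$ edges
and no isolated vertices. The homomorphism density of such a multigraph is
\[
t(H,f):=\int_{[0,1]^{V(H)}}\prod_{ij\in E(H)}f(x_i,x_j)\,dx ,
\]
with $t(H,f)=1$ for the empty graph.

The group $S_{[0,1]}$ of invertible measure-preserving maps of $[0,1]$ acts by
$f^\sigma(x,y):=f(\sigma x,\sigma y)$. We call $F:\W\to\R$ \emph{invariant} if
$F(f^\sigma)=F(f)$ for all $f$ and $\sigma$. It is a \emph{class function} if
it satisfies the stronger requirement that $F(f)=F(g)$ whenever $f$ and $g$
are weakly equivalent, that is, have the same homomorphism densities.

\begin{theorem}[Diao--Guillot--Khare--Rajaratnam, 2015]\label{Told}
Let $F:\W\to\R$ be an $L^1$-continuous class function that is $N+1$ times
G\^ateaux differentiable. Then $d^{N+1}F$ vanishes at every graphon in all
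admissible directions if and only if there are constants $a_H$, necessarily
unique, such that for all $f\in\W$,
\begin{equation}\label{Emain}
F(f)=\sum_{H\in\HH_{\le N}}a_H\,t(H,f).
\end{equation}
\end{theorem}

In the proof, $F$ is first identified on a family of step graphons, and
continuity carries the identity to all of $\W$. Related later work also relies
on step functions. Herbst and Jegelka \cite[Theorem 4.2]{HJ} classify the
equivariant linear operators between spaces of kernels, assuming that they are
bounded on $L^2$. Levin and Chandrasekaran \cite{LC} study compatible
sequences of polynomials on finite weighted graphs. We know of no earlier
classification that covers all graphons without assuming continuity in a
topology for which step functions are dense.

Call $F:\W\to\R$ a \emph{polynomial of degree at most $N$} if, for all
graphons $f$ and $g$, the function $s\mapsto F((1-s)f+sg)$ is a polynomial of
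degree at most $N$ on $[0,1]$. Every solution of $d^{N+1}F=0$ has this
property. Unless another topology is named, topological terms refer to the
$L^\infty$ norm. A function is \emph{Baire measurable} if preimages of open
sets have the Baire property. This includes all functions that are Borel for
the $L^\infty$, $L^1$ or cut norm. Our main result is the following.

\begin{theorem}\label{Tmain}
Let $F:\W\to\R$ be an invariant polynomial of degree at most $N$. There are
unique constants $a_H$ such that \eqref{Emain} holds for all step graphons.
Moreover, the following are equivalent:
\begin{enumerate}[(i)]
\item \eqref{Emain} holds for all graphons;
\item $F$ is bounded on some nonempty open subset of $\W$;
\item $F$ is Baire measurable.
\end{enumerate}
If $N\le3$, these conditions hold as soon as $F$ is bounded below. If $N\le1$,
they always hold.
\end{theorem}

It is natural to hope that (i) holds for every $N$ with no hypothesis at all.
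This is false, and the two thresholds in Theorem \ref{Tmain} are exact.

\begin{theorem}\label{Tsharp}
The class functions that are polynomials of degree at most $2$ and vanish on
all step graphons form a vector space of dimension $2^{\mathfrak c}$, where
$\mathfrak c=|\R|$. They are G\^ateaux smooth and satisfy $d^3F=0$.
Consequently, Theorem \ref{Told} without its continuity hypothesis is false
for every $N\ge2$, and for every $N\ge4$ it is false even for nonnegative $F$.
\end{theorem}

The implication from (ii) to (i) is the heart of the paper. Boundedness of a
polynomial gives continuity only in $L^\infty$, where step functions are not
dense. By the Hahn--Banach theorem, there are nonzero bounded linear
functionals on $\WW$ that annihilate every step function. Such functionals,
and their multilinear analogues, have to be excluded by symmetry alone. In
degree one this is a form of the Ruziewicz problem on invariant means, solved
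for spheres by Margulis, Sullivan and Drinfeld
\cite{Margulis,Sullivan,Drinfeld}. The link between that problem and spectral
gaps goes back to Rosenblatt and Schmidt \cite{Rosenblatt,Schmidt}; see
\cite{Slutsky} for its recent Borel version.

Our proof in higher degree has three steps. A spectral gap allows us to split
a set of small measure in many ways, so that the pieces can be spread thinly
over the square. An inequality for multilinear functionals then shows that an
invariant functional is small when \emph{all} its arguments are small in
$L^1$. Finally, freezing one argument at a step function preserves enough
symmetry for an induction on the degree, which gives $L^1$-continuity. We
record three further consequences.\medskip

\noindent{\bf Kernels of any arity.}
The argument classifies the bounded invariant multilinear functionals on
$L^\infty([0,1]^r)$ for every $r$. They are spanned by the multilinear
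homomorphism densities of $r$-uniform hypergraphs, with repeated edges allowed
(Theorem \ref{Tmulti}).\medskip

\noindent{\bf Polynomials without a degree bound.}
An invariant Baire measurable function that is a polynomial on each segment,
of a degree that may depend on the segment, is a finite linear combination of
homomorphism densities (Corollary \ref{Cdegree}).\medskip

\noindent{\bf Taylor expansions.}
Homomorphism densities give the Taylor polynomials, at a constant graphon, of
every invariant function that is sufficiently differentiable for the
$L^\infty$ norm (Corollary \ref{Ctaylor}).

\subsection{Organization of the paper}
Section \ref{S2} collects the facts we need about polynomials and spectral
gaps. Section \ref{S3} treats invariant multilinear functionals, and then
proves Theorem \ref{Tmain} and its corollaries. Section \ref{S4} proves
Theorem \ref{Tsharp} and shows that Theorem \ref{Told} is not stable under
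small errors.

\section{Preliminaries}\label{S2}

This section reduces polynomials to multilinear functionals and settles the
linear case. An $n$-linear functional $\Lambda$ is \emph{bounded} if
\[
\|\Lambda\|:=\sup\{|\Lambda(f_1,\dots,f_n)|:\|f_j\|_\infty\le1\text{ for all }j\}
\]
is finite. It is \emph{invariant under} a subgroup of $S_{[0,1]}$ if
$\Lambda(f_1^\sigma,\dots,f_n^\sigma)=\Lambda(f_1,\dots,f_n)$ for all $\sigma$
in that subgroup. If no subgroup is named, we mean $S_{[0,1]}$ itself.

\subsection{Polynomials on $\W$}
The following facts are classical in substance \cite{MO}. Write $U$ for the
open ball in $\WW$ with center $\frac12$ and radius $\frac12$. It is a dense
subset of $\W$.

\begin{lemma}\label{Lpoly}
Let $F:\W\to\R$ be a polynomial of degree at most $N$.
\begin{enumerate}[(i)]
\item There are unique symmetric $n$-linear functionals $\Lambda_n$ on $\WW$
with $F(f)=\sum_{n=0}^N\Lambda_n(f,\dots,f)$ for all $f\in\W$. If $F$ is
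invariant, so is each $\Lambda_n$.
\item If $F$ is bounded on a nonempty open subset of $\W$, then each
$\Lambda_n$ is bounded.
\item If $F$ is Baire measurable, then it is bounded on a nonempty open subset
of $\W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $V\subset\WW$ be a finite-dimensional subspace containing the
constants. On a small coordinate cube in $V$ centered at $\frac12$, the
function $F$ has degree at most $N$ in each coordinate separately. By Lagrange
interpolation it equals a polynomial $p_V$ there. On a segment from $\frac12$
to any point of $V\cap\W$, the polynomials $F$ and $p_V$ agree near one
endpoint, hence everywhere. Thus $p_V$ extends $F|_{V\cap\W}$. It has degree
at most $N$ on each line through $\frac12$, so its total degree is at most
$N$. The extensions $p_V$ are unique and therefore compatible. Polarizing
their homogeneous components gives the $\Lambda_n$. Their invariance follows
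from their uniqueness.

(ii) Extend $F$ to $\WW$ by (i). Since $U$ is dense in $\W$, the extension is
bounded on some ball of $\WW$. Interpolation along the lines through its
center bounds $F$ on every ball. Interpolation along the lines through $0$
then bounds each homogeneous component on the unit ball, and polarization
bounds $\Lambda_n$.

(iii) For some $M$, the set $A=\{f\in U:|F(f)|\le M\}$ is nonmeager, and hence
comeager in a ball $B(f_0,2\rho)\subset U$. Let $f\in B(f_0,\rho)$. For a
comeager set of $g$ in $B(0,\rho/(N+1))$, we have $f+ig\in A$ for all
$1\le i\le N+1$. Since $\sum_{i=0}^{N+1}(-1)^i\binom{N+1}{i}F(f+ig)=0$, it
follows that $|F(f)|\le2^{N+1}M$.
\end{proof}

\subsection{Spectral gap and invariant linear functionals}
Fix $r\ge1$ and let $\K:=L^\infty([0,1]^r)$ be the space of real
\emph{kernels}, which need not be symmetric. The group $S_{[0,1]}$ acts on
$[0,1]^r$ coordinatewise, and $h^\sigma(z):=h(\sigma z)$. We write $|B|$ for
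the measure of a set $B$.

A \emph{partition} $\PP$ of $[0,1]$ is always finite, with measurable parts of
positive measure. Its \emph{cells} are the products of $r$ parts. Let $\E_\PP$
be the operator that averages over each cell. A \emph{step kernel} is an
element of the range of some $\E_\PP$. Let $S_\PP\subset S_{[0,1]}$ be the
subgroup of maps that preserve every part.

\begin{lemma}\label{Lgap}
For every partition $\PP$ there are $a,b\in S_\PP$ such that the operator
$Th:=\frac14(h^a+h^{a^{-1}}+h^b+h^{b^{-1}})$ satisfies
$\|Th\|_2\le\frac{\sqrt3}{2}\|h\|_2$ for all $h\in L^2([0,1]^r)$ with
$\E_\PP h=0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the free group on $a,b$. Each part of $\PP$, with normalized
measure, is isomorphic modulo null sets to $\{\pm1\}^\Gamma$ with the uniform
product measure. Let $\Gamma$ act on each part by the shift. A cell is then
identified with $\{\pm1\}^{\Gamma\times[r]}$, where $[r]=\{1,\dots,r\}$. The
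Walsh functions indexed by nonempty finite subsets of $\Gamma\times[r]$ form
an orthonormal basis of the mean-zero functions on the cell, and $\Gamma$
permutes them. The stabilizer of such a subset acts freely on it, so it is
finite, and hence trivial. The mean-zero functions therefore form a direct sum
of copies of $\ell^2(\Gamma)$. By Kesten's theorem \cite{Kesten}, the norm of
$T$ on $\ell^2(\Gamma)$ is $\sqrt3/2$.
\end{proof}

The next lemma is the known duality argument from the theory of invariant
means; a version of it appears in \cite{Slutsky}.

\begin{lemma}\label{Llinear}
Every $S_\PP$-invariant linear functional $L$ on $\K$, bounded or not,
satisfies $L=L\circ\E_\PP$.
\end{lemma}

\begin{proof}
It suffices to show that $L(h)=0$ when $h$ is supported on one cell $Z$ and
has integral zero. Normalize the measure on $Z$. Put $\gamma=1-\sqrt3/2$ and
$\nabla w=(w^a-w,\,w^b-w)\in L^1(Z)\oplus_1L^1(Z)$. For $B\subset Z$, Lemma
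\ref{Lgap} gives
\[
\tfrac14\|\nabla\one_B\|_1=\langle\one_B-T\one_B,\one_B\rangle
\ge\gamma|B|(1-|B|)=\tfrac{\gamma}{2}\bigl\|\one_B-|B|\bigr\|_1 .
\]
Hence the inequality
\[
\Bigl|\int hw\Bigr|\le\frac{\|h\|_\infty}{2\gamma}\,\|\nabla w\|_1
\]
holds when $w$ is an indicator function. It extends to bounded $w\ge0$,
because $w=\int_0^\infty\one_{\{w>s\}}\,ds$ and
$\|\nabla w\|_1=\int_0^\infty\|\nabla\one_{\{w>s\}}\|_1\,ds$. Adding
constants, it extends to all bounded $w$. By the Hahn--Banach theorem there
are $u,v\in L^\infty(Z)$ such that $\int hw=\int u(w^a-w)+\int v(w^b-w)$ for
all bounded $w$. Thus $h=u^{a^{-1}}-u+v^{b^{-1}}-v$, and so $L(h)=0$.
\end{proof}

\section{Invariant multilinear functionals}\label{S3}

Let $\pi$ be a set partition of $[n]\times[r]$, and write $\pi(j,i)$ for the
block containing $(j,i)$. Define
\[
\Lambda_\pi(f_1,\dots,f_n):=\int_{[0,1]^\pi}\prod_{j=1}^n
f_j(x_{\pi(j,1)},\dots,x_{\pi(j,r)})\,dx .
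\]
Call $\pi$ \emph{loopless} if, for each $j$, the blocks
$\pi(j,1),\dots,\pi(j,r)$ are distinct. In that case $\Lambda_\pi$ is a
well-defined bounded invariant functional on $\K^n$. If moreover $r=2$ and
$f\in\WW$, then $\Lambda_\pi(f,\dots,f)=t(H,f)$, where $H$ has the blocks as
vertices and one edge $\{\pi(j,1),\pi(j,2)\}$ for each $j$. Most of this
section is devoted to the following result.

\begin{theorem}\label{Tmulti}
For all $n,r\ge1$, the $\Lambda_\pi$ with $\pi$ loopless form a basis of the
space of bounded invariant $n$-linear functionals on $L^\infty([0,1]^r)$.
\end{theorem}

In Section \ref{Sstep} we identify every invariant functional on step kernels.
In Section \ref{Ssmall} we show that a bounded invariant functional is small
on functions of small support. Section \ref{Sproof} combines the two
statements and deduces Theorem \ref{Tmain}.

\subsection{Functionals on step kernels}\label{Sstep}
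The first half of the next proof is the familiar description of invariant
arrays by set partitions (compare \cite{DGKR,HJ}). The second half reaches
arbitrary step kernels without using continuity.

\begin{prop}\label{Pstep}
Let $\Lambda$ be an invariant $n$-linear functional on $\K$, bounded or not.
There is a unique linear combination of the loopless $\Lambda_\pi$ that agrees
with $\Lambda$ on all $n$-tuples of step kernels.
\end{prop}

\begin{proof}
Let $p\ge nr$ be a power of $2$. Let $\D_p$ be the space of kernels that are
constant on products of the intervals $(\frac{i-1}p,\frac ip]$. We regard them
as defined everywhere on $(0,1]^r$, so that every $\Lambda_\pi$, loopless or
not, makes sense on $\D_p^n$.

An $n$-linear functional on $\D_p$ is an array indexed by the maps
$\iota:[n]\times[r]\to[p]$. It is invariant under permutations of the $p$
intervals exactly when its entry at $\iota$ depends only on the partition of
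$[n]\times[r]$ into the fibers of $\iota$. Every set partition occurs in this
way, since $p\ge nr$. The entry of $\Lambda_\pi$ is $p^{-|\pi|}$ if $\pi$
refines the fiber partition, and is $0$ otherwise. By triangularity, the
$\Lambda_\pi$ form a basis of the invariant arrays. So
$\Lambda=\sum_\pi c_\pi\Lambda_\pi$ on $\D_p^n$, with unique coefficients.
These do not depend on $p$, because $\D_p\subset\D_{2p}$. The independence of
the $\Lambda_\pi$ on $\D_p^n$ also gives the uniqueness in the proposition.

Put $\Lambda':=\Lambda-\sum_{\pi\text{ loopless}}c_\pi\Lambda_\pi$, an
invariant functional on $\K^n$. Let $\D^\circ\subset\bigcup_p\D_p$ be the
subspace of kernels that vanish wherever two coordinates coincide. Every
$\Lambda_\pi$ that is not loopless vanishes on $(\D^\circ)^n$, and hence so
does $\Lambda'$. The space $\D^\circ$ is dense in $L^1$. Therefore, for any
partition $\PP$, the image $\E_\PP\D^\circ$ is a dense subspace of the
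finite-dimensional range of $\E_\PP$, and so equals that range.

Now let $f_1,\dots,f_n$ be step kernels, all constant on the cells of $\PP$.
Choose $f_1'\in\D^\circ$ with $\E_\PP f_1'=f_1$. The functional
$\Lambda'(\,\cdot\,,f_2,\dots,f_n)$ is $S_\PP$-invariant, so by Lemma
\ref{Llinear} we may replace $f_1$ by $f_1'$ without changing the value of
$\Lambda'$. The new tuple again consists of step kernels, for a finer
partition. Repeating this in each slot leads to a tuple in $(\D^\circ)^n$.
Thus $\Lambda'(f_1,\dots,f_n)=0$.
\end{proof}

\subsection{Functions of small support}\label{Ssmall}
We need two lemmas. The first involves no symmetry. Its proof starts by
normalizing the functional at a point where it attains its norm, a device from
proofs of Grothendieck's inequality such as Kaijser's \cite{Kaijser}.

\begin{lemma}\label{Laverage}
For each $n\ge1$ there is a constant $C_n$ with the following property. Let
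$\Lambda$ be a bounded $n$-linear functional on $\K$. Let $g_{j,s}\in\K$, for
$j\in[n]$ and $s\in[K]$, satisfy $|g_{j,s}|\le1$ and
$\frac1K\sum_s|g_{j,s}|\le\delta$ almost everywhere. Then
\[
\frac1K\sum_{s=1}^K|\Lambda(g_{1,s},\dots,g_{n,s})|\le C_n\,\delta\,\|\Lambda\|.
\]
\end{lemma}

\begin{proof}
By uniform approximation, rounding toward zero, we may assume that each
$g_{j,s}$ takes finitely many values. These functions then lie in a subalgebra
of $\K$ that we identify with $\R^d$ under the maximum norm. Restrict
$\Lambda$ to it, and extend the restriction complex multilinearly to $\C^d$.
The extension has norm $\mu\le2^n\|\Lambda\|$, and we may assume $\mu>0$.

Since $|\Lambda|$ is convex in each argument, the norm is attained at vectors
$u_1,\dots,u_n$ whose entries all have modulus $1$. After rotating $u_1$, we
have $\Lambda(u_1,\dots,u_n)=\mu$. Put
\[
\phi(h_1,\dots,h_n):=\mu^{-1}\Lambda(u_1h_1,\dots,u_nh_n),
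\]
so that $\|\phi\|=\phi(1,\dots,1)=1$. Let $m_j$ be the linear functional
obtained from $\phi$ by putting $1$ in every slot except the $j$th. Then
$\|m_j\|=m_j(1)=1$, so $m_j$ is integration against a probability vector.

Fix $h_1,\dots,h_n$ with $0\le h_j\le1$. For nonempty $J\subset[n]$, let
$\phi_J$ be the value of $\phi$ with $h_j$ in the slots $j\in J$ and $1$ in
the others. Suppose $k:=|J|\ge2$, and let $w=-e^{i\theta}$ with
$|\theta|\le\pi/3$. Then $|1+w|\le1$, and so $|1+wh_j|\le1$ by convexity.
Putting $1+wh_j$ in the slots of $J$ and $1$ in the others gives
\[
\Bigl|1+\sum_{\emptyset\ne I\subset J}w^{|I|}\phi_I\Bigr|\le1,
\qquad\text{whence}\qquad
\re(w^k\phi_J)\le\sum_{\emptyset\ne I\subsetneq J}|\phi_I| .
\]
As $\theta$ varies, $w^k$ sweeps out an arc of length at least $4\pi/3$. We
can therefore choose $\theta$ with $\re(w^k\phi_J)\ge\frac12|\phi_J|$. Thus
$|\phi_J|\le2\sum_{\emptyset\ne I\subsetneq J}|\phi_I|$. Since
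$\phi_{\{j\}}=m_j(h_j)$, induction on $|J|$ yields
\[
|\phi(h_1,\dots,h_n)|\le c_n\sum_{j=1}^nm_j(h_j),
\]
where $c_n$ depends only on $n$.

A complex vector $h$ with $|h|\le1$ is a combination, with coefficients
$\pm1,\pm i$, of four vectors lying between $0$ and $|h|$. Applying this to
$h_j=\overline{u_j}\,g_{j,s}$ gives
\[
|\Lambda(g_{1,s},\dots,g_{n,s})|\le4^nc_n\,\mu\sum_{j=1}^nm_j(|g_{j,s}|).
\]
Averaging over $s$ proves the lemma with $C_n=8^nnc_n$.
\end{proof}

The second lemma is a measurable form of the fact that the edges of a sparse
graph can be oriented with small outdegrees.

\begin{lemma}\label{Lsplit}
Let $\PP$ be a partition and $\delta>0$. There are $\epsilon_0>0$ and
$\sigma_1,\dots,\sigma_K\in S_\PP$ with the following property. For each
$X\subset[0,1]^r$ with $|X|\le\epsilon_0$, there are indicator functions
$\alpha_s,\beta_s$ such that $\one_X=\alpha_s+\beta_s$ for every $s\in[K]$,
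and almost everywhere
\[
\frac1K\sum_{s=1}^K\alpha_s\le\delta,\qquad
\frac1K\sum_{s=1}^K\beta_s^{\sigma_s}\le\delta .
\]
\end{lemma}

\begin{proof}
Take $T$ from Lemma \ref{Lgap}, choose $k$ with $(\sqrt3/2)^k\le\delta/4$, and
put $M=T^k$. Let $\sigma_1,\dots,\sigma_K$ list the $K=4^k$ words of length
$k$ in $a^{\pm1},b^{\pm1}$. This list is closed under inversion, so
\[
Mh=\frac1K\sum_sh^{\sigma_s}=\frac1K\sum_sh^{\sigma_s^{-1}} .
\]
Let $\kappa$ be the least measure of a cell, and set
$\epsilon_0=(\kappa\delta/4)^2$. If $|B|\le\epsilon_0$, then
\[
\|M\one_B\|_2\le\|\E_\PP\one_B\|_2+\frac\delta4|B|^{1/2}
\le\frac{|B|}\kappa+\frac\delta4|B|^{1/2}\le\frac\delta2|B|^{1/2}.
\]
By Chebyshev's inequality, $B^+:=\{M\one_B>\delta\}$ has measure at most
$|B|/4$. Define
\[
X_0=X,\qquad Y_0=[0,1]^r,\qquad Y_{i+1}=X_i^+,\qquad X_{i+1}=X\cap Y_{i+1}^+ .
\]
The operation $B\mapsto B^+$ is monotone, so both sequences decrease. Their
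measures tend to $0$. Hence $\ell_X(z):=\max\{i:z\in X_i\}$ is defined for
almost every $z\in X$, and $\ell_Y(z):=\max\{i:z\in Y_i\}$ for almost every
$z$. Let $\alpha_s$ be the indicator function of
\[
\{z\in X:\ \ell_Y(\sigma_s^{-1}z)>\ell_X(z)\},
\]
and let $\beta_s=\one_X-\alpha_s$.

If $z\in X$ and $\ell_X(z)=i$, then $z\notin Y_{i+1}^+$, and so
$\frac1K\sum_s\alpha_s(z)=M\one_{Y_{i+1}}(z)\le\delta$. For the second bound,
let $z$ be any point with $\ell_Y(z)=i$. Then
$\beta_s(\sigma_sz)=\one_{X_i}(\sigma_sz)$ and $z\notin X_i^+$, and so
$\frac1K\sum_s\beta_s^{\sigma_s}(z)=M\one_{X_i}(z)\le\delta$.
\end{proof}

\begin{prop}\label{Psmall}
Let $\Lambda$ be a bounded $S_\PP$-invariant $n$-linear functional on $\K$,
with $n\ge1$. For each $\eta>0$ there is $\epsilon>0$ such that
$|\Lambda(g_1,\dots,g_n)|\le\eta$ whenever $\|g_j\|_\infty\le1$ and
$\|g_j\|_1\le\epsilon$ for all $j$.
\end{prop}

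\begin{proof}
Let $\delta>0$, and take $\epsilon_0$ and $\sigma_s$ from Lemma \ref{Lsplit}.
Suppose first that $|g_j|\le\one_X$ for all $j$, where $|X|\le\epsilon_0$. For
nonempty $J\subset[n]$, let $\Lambda_J$ be the $|J|$-linear functional
obtained by freezing each slot $j\notin J$ at $g_j$. Its norm is at most
$\|\Lambda\|$. Expand $\Lambda(g_1\beta_s,\dots,g_n\beta_s)$ using
$g_j\beta_s=g_j-g_j\alpha_s$. By invariance we obtain, for each $s$,
\[
\Lambda(g_1,\dots,g_n)=
\Lambda\bigl((g_1\beta_s)^{\sigma_s},\dots,(g_n\beta_s)^{\sigma_s}\bigr)
-\sum_{J\ne\emptyset}(-1)^{|J|}\Lambda_J\bigl((g_j\alpha_s)_{j\in J}\bigr).
\]
Average over $s$. Lemma \ref{Laverage} applies to each of the $2^n$ terms on
the right, and gives $|\Lambda(g_1,\dots,g_n)|\le2^nC\delta\|\Lambda\|$ with
$C=\max_{k\le n}C_k$.

In general, let $\epsilon=\delta\epsilon_0/n$ and
$X=\bigcup_j\{|g_j|>\delta\}$. Then $|X|\le\epsilon_0$. Replacing each $g_j$
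by $g_j\one_X$ changes the value of $\Lambda$ by at most $n\delta\|\Lambda\|$.
Hence $|\Lambda(g_1,\dots,g_n)|\le(2^nC+n)\delta\|\Lambda\|$, which is at most
$\eta$ for small $\delta$.
\end{proof}

\subsection{Automatic continuity}\label{Sproof}
Proposition \ref{Psmall} gives continuity at the origin only. The passage to
other points is the reason for working with all the subgroups $S_\PP$.

\begin{prop}\label{Pcont}
Let $\Lambda$ be a bounded $S_\PP$-invariant $n$-linear functional on $\K$.
Suppose that $f_{j,k}\to f_j$ in $L^1$ as $k\to\infty$ for each $j$, and that
all these functions are uniformly bounded. Then
$\Lambda(f_{1,k},\dots,f_{n,k})\to\Lambda(f_1,\dots,f_n)$.
\end{prop}

\begin{proof}
We use induction on $n$, for all partitions at once. The case $n=0$ is
trivial. By scaling, assume that all the functions are bounded by $\frac12$.
Given $\eta>0$, take $\epsilon$ from Proposition \ref{Psmall}. Choose a
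refinement $\QQ$ of $\PP$ such that $e_j:=\E_\QQ f_j$ satisfies
$\|f_j-e_j\|_1<\epsilon$ for every $j$. Substitute
\[
f_{j,k}=e_j+(f_{j,k}-e_j),\qquad f_j=e_j+(f_j-e_j),
\]
and expand both values of $\Lambda$ by multilinearity.

Freezing one or more slots at the $e_j$ leaves a bounded $S_\QQ$-invariant
functional of fewer than $n$ arguments. By induction, each term of this kind
in the first expansion converges to the corresponding term of the second. The
remaining terms are $\Lambda(f_{1,k}-e_1,\dots,f_{n,k}-e_n)$ and
$\Lambda(f_1-e_1,\dots,f_n-e_n)$. For large $k$, both have modulus at most
$\eta$. Hence
\[
\limsup_{k\to\infty}
|\Lambda(f_{1,k},\dots,f_{n,k})-\Lambda(f_1,\dots,f_n)|\le2\eta .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Tmulti}]
By Proposition \ref{Pstep}, a bounded invariant $\Lambda$ agrees on step
kernels with a unique combination of the loopless $\Lambda_\pi$. Every kernel
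is an $L^1$ limit of uniformly bounded step kernels. By Proposition
\ref{Pcont}, the two functionals agree everywhere.
\end{proof}

\begin{remark}
Permutations of dyadic intervals, which suffice for the first half of
Proposition \ref{Pstep}, do not suffice for Theorem \ref{Tmulti}. Take $r=2$,
and average $f$ over the union of the $2^k$ diagonal dyadic squares of side
$2^{-k}$. The limit along a nonprincipal ultrafilter is a bounded linear
functional, invariant under these permutations. It takes the value $1$ on the
constant $1$ and vanishes on $\D^\circ$, so it is not a multiple of the
integral.
\end{remark}

From now on $r=2$. We write $\Sym:\K\to\WW$ for symmetrization, which is a
contraction commuting with $S_{[0,1]}$. The assertion about $N\le3$ in Theorem
\ref{Tmain} requires one more result.

\begin{prop}\label{Pquad}
Let $B$ be an invariant symmetric bilinear functional on $\WW$, and put
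$Q(g)=B(g,g)$. If $Q(g)\ge-C\|g\|_\infty^2$ for some $C\ge0$ and all $g$, then
$Q$ is bounded on the unit ball.
\end{prop}

\begin{proof}
The parallelogram law gives $Q(u+v)\le2Q(u)+2Q(v)+C\|u-v\|_\infty^2$. Hence,
if $Q$ is bounded on two norm-bounded sets, it is bounded on their sum.

For an interval $I$, let $V_I$ consist of the elements of $\WW$ that are
supported on $I^2$ and have integral zero. Suppose that $Q$ is bounded on the
unit ball of some $V_I$. Adding multiples of $\one_{I^2}$, we find that $Q$ is
bounded on all $g$ with $|g|\le\one_{I^2}$. By invariance, the same bound
holds with $I$ replaced by any set $J$ with $|J|\le|I|$. Cut $[0,1]$ into
$p\ge2/|I|$ equal intervals. Every element of the unit ball of $\WW$ is then a
sum of at most $p^2$ such symmetric functions, so $Q$ is bounded on the unit
ball.

Thus, if the proposition fails, we can choose disjoint intervals $I_k$ and
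$g_k\in V_{I_k}$ with $\|g_k\|_\infty\le1$ and $Q(g_k)\ge k$. Let
$g=\sum_kg_k$ pointwise, so that $\|g\|_\infty\le1$. Fix $k$, put
$\PP=\{I_k,[0,1]\setminus I_k\}$, and define
\[
L(h):=B\bigl(\Sym(h\one_{I_k^2}),\,g-g_k\bigr),\qquad h\in\K .
\]
This functional is $S_\PP$-invariant. Indeed, any $\sigma\in S_\PP$ may be
replaced by the map that agrees with it on $I_k$ and is the identity
elsewhere, and that map fixes $g-g_k$. Since $\E_\PP g_k=0$, Lemma
\ref{Llinear} gives $B(g_k,g-g_k)=L(g_k)=0$. Therefore
$Q(g)=Q(g_k)+Q(g-g_k)\ge k-C$ for every $k$, which is impossible.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Tmain}]
Write $F(f)=\sum_{n=0}^N\Lambda_n(f,\dots,f)$ as in Lemma \ref{Lpoly}(i).
Extend each $\Lambda_n$ to $\K^n$ by applying $\Sym$ in every slot.
Proposition \ref{Pstep} gives constants $a_H$ for which \eqref{Emain} holds on
step graphons. They are unique, because the homomorphism densities of distinct
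multigraphs without isolated vertices are linearly independent on step
graphons \cite[\S3.2]{DGKR}.

Homomorphism densities are continuous, so (i) implies (iii). By Lemma
\ref{Lpoly}(iii), condition (iii) implies (ii). If (ii) holds, then each
$\Lambda_n$ is bounded by Lemma \ref{Lpoly}(ii), and Theorem \ref{Tmulti}
gives (i).

If $N\le1$, then Lemma \ref{Llinear}, applied to the trivial partition, shows
that $\Lambda_1$ is a multiple of the integral. Thus (i) holds.

Finally, let $N\le3$ and suppose that $F$ is bounded below. Write
\[
F(\tfrac12+g)=P_0+P_1(g)+P_2(g)+P_3(g),\qquad \|g\|_\infty\le\tfrac12,
\]
with $P_i$ homogeneous of degree $i$. Each $P_i$ is invariant, since
$S_{[0,1]}$ fixes the constants. Averaging over $\pm g$ shows that $P_2$ is
bounded below on this ball, so $P_2(g)\ge-C\|g\|_\infty^2$ by homogeneity. By
Proposition \ref{Pquad}, $P_2$ is bounded on the ball. Hence $P_1+P_3$ is
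bounded below there, and being odd, it is bounded. Thus (ii) holds.
\end{proof}

\subsection{Characterizing finite combinations of homomorphism densities}
For measurable functions, no bound on the degree has to be assumed.

\begin{cor}\label{Cdegree}
A function $F:\W\to\R$ is a finite linear combination of multigraph
homomorphism densities if and only if it is invariant, Baire measurable, and a
polynomial on every segment.
\end{cor}

\begin{proof}
Necessity is clear. For sufficiency, it is enough by Theorem \ref{Tmain} to
bound the degree. For $(f,g)\in\W^2$, put
\[
D_N(f,g):=\sum_{i=0}^{N+1}(-1)^i\binom{N+1}{i}
F\Bigl(f+\frac{i}{N+1}(g-f)\Bigr).
\]
The maps $(f,g)\mapsto(1-s)f+sg$ from $U^2$ to $U$ are continuous and open, so
preimages of meager sets are meager. Hence each $D_N$ is Baire measurable on
$U^2$. The zero sets of the $D_N$ cover $U^2$, so for some $N$ the zero set of
$D_N$ is comeager in a ball $B(z_0,2\rho)\subset U^2$.

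Let $z\in\W^2$. For all large integers $k$, the homothety
$z'\mapsto(1-\frac1k)z'+\frac1kz$ maps $B(z_0,\rho)$ into $B(z_0,2\rho)$. By
Baire's theorem, there is $z'\in B(z_0,\rho)$ for which all these images are
zeros of $D_N$. On the segment from $z'$ to $z$, the function $D_N$ is a
polynomial with infinitely many zeros, so $D_N(z)=0$. Thus all $(N+1)$st
differences of $F$ vanish, and $F$ has degree at most $N$.
\end{proof}

The Taylor theorem of \cite[\S4.3]{DGKR} identifies the derivatives in all
directions when they are assumed to be $L^1$-continuous. Theorem \ref{Tmulti}
reduces that assumption to boundedness, which Fr\'echet derivatives satisfy by
definition.

\begin{cor}\label{Ctaylor}
Let $F:\W\to\R$ be invariant and $N$ times Fr\'echet differentiable, for the
$L^\infty$ norm, at a constant graphon $p\in(0,1)$. Then there are constants
$a_H$ such that
\[
F(p+g)=\sum_{H\in\HH_{\le N}}a_H\,t(H,g)+o(\|g\|_\infty^N)
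\qquad\text{as }\|g\|_\infty\to0 .
\]
\end{cor}

\begin{proof}
The derivatives of $F$ at $p$ are bounded multilinear functionals on $\WW$.
They are invariant, because $S_{[0,1]}$ acts by linear isometries that fix
$p$. Compose them with $\Sym$, and apply Theorem \ref{Tmulti} to each term of
Taylor's formula.
\end{proof}

\section{Discontinuous polynomials}\label{S4}

We now prove Theorem \ref{Tsharp}. The idea comes from operator theory. The
ideal of trace class operators carries discontinuous traces, as follows from
work of Weiss and Kalton \cite{Weiss,Kalton}, and such a trace can be
evaluated on the square of the integral operator of a graphon. Our
construction is a direct version of this idea. It uses dyadic ranks, as in
Pietsch's approach to traces \cite{Pietsch}.

\subsection{Tails of the spectrum}
For $f\in\WW$ and an integer $k\ge0$, define
\[
\rho_k(f):=\inf\bigl\{\|f-u\|_2^2:\ u\in L^2([0,1]^2)\text{ symmetric, of rank
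at most }2^k\bigr\}.
\]
Here rank means the rank of the associated integral operator. By the
Schmidt--Eckart--Young theorem, $\rho_k(f)=\sum_{i>2^k}\lambda_i(f)^2$, where
the eigenvalues are listed by decreasing modulus. Weakly equivalent graphons
have the same cycle densities, and hence the same nonzero eigenvalues. So each
$\rho_k$ is a class function. The sequence $\rho(f):=(\rho_k(f))_{k\ge0}$
decreases to $0$, and it is quadratic in $f$ up to a summable error.

\begin{lemma}\label{Ltail}
Let $f,g\in\W$ and $0\le s\le1$, and put
\[
L_k=\rho_k((1-s)f+sg)+s(1-s)\rho_k(f-g),\qquad
R_k=(1-s)\rho_k(f)+s\rho_k(g).
\]
Then $\sum_{k\ge0}|L_k-R_k|\le2$.
\end{lemma}

\begin{proof}
We use the identity
\begin{equation}\label{Epar}
\|(1-s)u+sv\|_2^2+s(1-s)\|u-v\|_2^2=(1-s)\|u\|_2^2+s\|v\|_2^2
\end{equation}
with $u=f-f'$ and $v=g-g'$. If $f'$ and $g'$ have rank at most $2^k$, then
$h'=(1-s)f'+sg'$ and $d'=f'-g'$ have rank at most $2^{k+1}$. This gives
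$L_{k+1}\le R_k$. Conversely, if $h'$ and $d'$ have rank at most $2^k$, then
$f'=h'+sd'$ and $g'=h'-(1-s)d'$ have rank at most $2^{k+1}$. This gives
$R_{k+1}\le L_k$. Both sequences are nonincreasing, so
\[
|L_k-R_k|\le(L_k-L_{k+1})+(R_k-R_{k+1}).
\]
The sum over $k$ is at most $L_0+R_0$. By \eqref{Epar} with $(u,v)=(f,g)$,
this is at most $2$.
\end{proof}

Adding a constant changes the rank by at most one. Hence, for $u\in\WW$,
\begin{equation}\label{Eshift}
\rho_{k+1}(u)\le4\rho_k\bigl(\tfrac{1+u}2\bigr),\qquad
4\rho_{k+1}\bigl(\tfrac{1+u}2\bigr)\le\rho_k(u).
\end{equation}
If $d$ is a power of $2$, Sylvester's construction gives a symmetric
$d\times d$ matrix with entries $\pm1$ whose square is $d$ times the identity.
Place this matrix on $I^2$, where $I$ is an interval cut into $d$ equal
pieces, and extend by zero. We call the result the \emph{Hadamard kernel of
order $d$ on $I$}. It has $d$ nonzero eigenvalues, each with square $|I|^2/d$.

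\begin{proof}[\bf Proof of Theorem \ref{Tsharp}]
Let $\tau$ be any linear functional on $\ell^\infty$ that vanishes on
$\ell^1$, and put $F_\tau(f):=\tau(\rho(f))$. This is a class function. It
vanishes on step graphons, since they have finite rank. By Lemma \ref{Ltail},
\[
F_\tau((1-s)f+sg)=(1-s)F_\tau(f)+sF_\tau(g)-s(1-s)\,\tau(\rho(f-g)),
\]
so $F_\tau$ is a polynomial of degree at most $2$. By Lemma \ref{Lpoly}(i),
every polynomial of degree at most $2$ is G\^ateaux smooth and has vanishing
third derivatives.

It remains to find enough graphons on which the $F_\tau$ do not vanish. For
$m\ge1$, let $h_m$ be the Hadamard kernel of order $d_m=2^{8^m}$ on
$(2^{-m},2^{-m+1}]$. For $\frac23<\alpha<1$, put
$\beta=8^{-\alpha}\in(\frac18,\frac14)$ and
\[
u_\alpha:=\sum_{m\ge1}(2\sqrt\beta)^mh_m,\qquad
f_\alpha:=\frac{1+u_\alpha}2\in\W .
\]
The $m$th block of $u_\alpha$ contributes $d_m$ eigenvalues, each with square
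$\beta^m/d_m$. Let $m\ge3$ and $8^{m-1}\le k<8^m$. Then
$d_1+\dots+d_{m-2}\le2^k\le d_m/2$, and therefore
\[
\tfrac12\beta^m\le\rho_k(u_\alpha)\le\sum_{l\ge m-1}\beta^l\le2\beta^{m-1}.
\]
By \eqref{Eshift}, $\rho_k(f_\alpha)$ lies between two positive multiples of
$k^{-\alpha}$ for all large $k$.

In a nontrivial linear combination of the sequences $\rho(f_\alpha)$, the term
with the least $\alpha$ dominates, and it is not summable. So these sequences
are linearly independent modulo $\ell^1$. Extending them to a basis of
$\ell^\infty/\ell^1$, we can choose $\tau$ so that the numbers
$F_\tau(f_\alpha)$ take arbitrary prescribed values. The space in the theorem
thus maps onto $\R^{(2/3,1)}$, which has dimension $2^{\mathfrak c}$. Its
dimension cannot be larger, because there are only $\mathfrak c$ graphons.

By the uniqueness in Theorem \ref{Tmain}, a nonzero function that vanishes on
all step graphons is not of the form \eqref{Emain} for any $N$. Any nonzero
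$F_\tau$ is therefore a counterexample for $N\ge2$, and $F_\tau^2$ is a
nonnegative counterexample for $N\ge4$.
\end{proof}

\subsection{Failure of stability}
The functions $F_\tau$ are obtained with the axiom of choice, and by Theorem
\ref{Tmain} no nonzero one is Baire measurable. The same construction has an
explicit continuous counterpart, which shows that Theorem \ref{Told} does not
survive small errors.

\begin{prop}
For every $N\ge2$ there is $c_N>0$ with the following property. For each
$\epsilon>0$, some $L^1$-continuous class function $F:\W\to[0,1]$ is within
$\epsilon$ of a quadratic polynomial on every segment, but has uniform
distance at least $c_N$ from every function of the form \eqref{Emain}.
\end{prop}

\begin{proof}
Put $F_K=\frac1K\sum_{k<K}\rho_k$. Each $\sqrt{\rho_k}$ is the $L^2$ distance
to a set, and the $L^1$ and $L^2$ topologies agree on $\W$. So $F_K$ is
$L^1$-continuous. By Lemma \ref{Ltail}, it is within $2/K$ of a quadratic
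polynomial on every segment.

Clearly $F_K\to0$ pointwise. On the other hand, if $h$ is the Hadamard kernel
of order $2^{K+1}$ on $[0,1]$, then \eqref{Eshift} gives
$F_K(\frac{1+h}2)\ge\frac18$. Suppose that, along a subsequence,
$\sup|F_K-G_K|\to0$ for functions $G_K$ of the form \eqref{Emain}. Then
$G_K\to0$ pointwise. The $G_K$ lie in a finite-dimensional space, so the
convergence is uniform, and hence $\sup F_K\to0$. This contradiction shows
that the distance stays bounded away from $0$ for all large $K$.
\end{proof}

\noindent{\bf Concluding remarks.}
By Theorem \ref{Tmain}, every invariant polynomial is uniquely the sum of a
linear combination of homomorphism densities and a polynomial that vanishes on
step graphons. The second summand is either zero or unbounded on every ball,
and by Theorem \ref{Tsharp} it can be nonzero precisely from degree $2$ on. We
have not classified these summands, and we do not claim that the $F_\tau$
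exhaust the quadratic ones. We also do not know whether boundedness can
replace measurability in Corollary \ref{Cdegree}, where the degree is not
bounded in advance.

\end{document}
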